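\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Dec}{\mathscr{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rot}{\mathsf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[Regularity at a free edge]{Lipschitz free edges of Canham--Helfrich membranes are smooth}
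\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We study open surfaces in $\R^3$ which are critical for the Canham--Helfrich energy with line tension, and whose edge is entirely free. We prove that if such a surface is a Lipschitz $W^{2,2}$ immersion of a Lipschitz domain, then its edge is a smooth curve and the surface is smooth up to the edge. This holds for every Gaussian modulus for which the bending energy is positive definite, and for all positive moduli. No minimality, symmetry or smallness is assumed.

The Noether potentials of the surface solve a system with an antisymmetric potential. We split off a nonlocal potential which acts on boundary values and resembles one studied by Schikorra. The conditions at the free edge allow us to eliminate it. The resulting decay of the curvature is fast enough for the line tension to regularize the edge.
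\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The interior regularity of surfaces which are critical for a bending energy is by now well understood. The model case is the Willmore energy
\[
 \frac12\int_\Sigma H^2\,d\mu
\]
of an immersion $\Phi:\Sigma\to\R^3$. Here $H$ is the sum of the principal curvatures, and $K$ will denote their product. The Euler--Lagrange equation
\[
 \Delta H+\tfrac12 H(H^2-4K)=0
\]
is critical: for a surface with square integrable curvature the cubic term need not be integrable, and the unit normal $n$ need not be continuous. Simon \cite{Simon} proved regularity for minimizers. Rivi\`ere \cite{Riviere08} proved it for all weak critical points, by means of conservation laws which turn the equation into a system with Jacobians on the right-hand side. Bernard \cite{Bernard} traced these laws back to Noether's theorem. For the interior theory of the membrane energy of Canham and Helfrich \cite{Canham,Helfrich} we refer to Mondino and Scharrer \cite{MS}.

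Membranes need not be closed. Stable open lipid bilayers have been observed in experiments \cite{Saitoh}, and they are modelled by the energy
\begin{equation}\label{eq:energy}
 \En(\Phi)=\int_\Sigma e\,d\mu+\sigma\,\operatorname{length}\big(\Phi|_{\partial\Sigma}\big),
 \qquad e=\tfrac12(H-c_0)^2+\gamma K+\lambda .
\end{equation}
The constants $c_0,\gamma,\lambda,\sigma$ are the spontaneous curvature, the Gaussian modulus, the surface tension and the line tension. The quadratic part of $e$ is positive definite exactly when $-2<\gamma<0$. Nothing is prescribed on $\partial\Sigma$, which is called the \emph{free edge}. Capovilla, Guven and Santiago \cite{CGS} and Tu and Ou-Yang \cite{TuOY} showed that a smooth critical point satisfies there
\begin{equation}\label{eq:edge}
 H-c_0+\gamma\kappa_n=0,\qquad
 \partial_\eta H=\gamma\,\partial_s\tau_g+\sigma\kappa_n,\qquad
 e+\sigma\kappa_g=0 .
\end{equation}
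Here $\tau$ is the unit tangent of the edge, $\eta=n\times\tau$ is the inner conormal, $\partial_s\tau=\kappa_g\eta+\kappa_n n$ and $\tau_g=-\la\partial_s n,\eta\ra$. The first two conditions are nonlinear versions of Kirchhoff's conditions for a free plate. The third determines the position of the edge. Thus we have a free boundary problem of fourth order, and the question is whether its weak solutions are classical.

We use the following class. Let $\Sigma$ be a relatively compact domain in a smooth oriented surface, whose boundary is locally a Lipschitz graph. A \emph{weak immersion} is a map $\Phi\in W^{2,2}\cap W^{1,\infty}(\Sigma,\R^3)$ whose induced metric $g$ is bounded below by a smooth metric on $\overline\Sigma$. It is a \emph{weak equilibrium} if
\[
 \frac{d}{dt}\Big|_{t=0}\En(\Phi+t\psi)=0\qquad\text{for all }\psi\in C^\infty(\overline\Sigma,\R^3).
\]
The edge of a weak immersion can have corners. It can also spiral, as the planar map $z\mapsto z\,e^{i\log\log(1/|z|)}$ on a small half-disc shows. The curvature has no trace on the edge, so the conditions \eqref{eq:edge} have no pointwise meaning.

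The existing boundary regularity theory concerns edges which are held by a curve or a surface. Nitsche \cite{Nitsche} discussed boundary conditions for energies of this type in the classical setting. For clamped boundaries Sch\"atzle \cite{Schaetzle} constructed solutions which are smooth away from finitely many points, and Da Lio, Palmurella and Rivi\`ere \cite{DPR} proved $C^{1,\alpha}$ regularity up to the boundary for minimizers. Graphs with rough clamped data are treated in \cite{Gulyak}, and surfaces which meet a support orthogonally in \cite{AK,DRSS}; see also \cite{GWZ}. The closest result for weak critical points is the following.

\begin{theorem}[Kuwert--Lamm \cite{KL}]
A weak immersion of a half-disc which is critical for the Willmore energy, under the constraint that along the diameter it meets a plane orthogonally or lies on a line, is smooth up to the diameter after reparametrization.
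\end{theorem}

In these problems the data bound the geodesic curvature of the edge, so $\int K\,d\mu$ is of lower order by the Gauss--Bonnet theorem. At a free edge it is of principal order, and there is nothing to reflect across. For the linear plate on a fixed Lipschitz domain there is the theory of Verchota \cite{Verchota}. For the free boundary problem \eqref{eq:energy} we know of no regularity result in the literature. We prove the following.

\begin{theorem}\label{th:main}
Let $\gamma>-2$, $\gamma\neq0$, $\sigma\ne0$ and $c_0,\lambda\in\R$. Let $\Phi$ be a weak equilibrium. Then every point of $\partial\Sigma$ has a neighbourhood $U$ in $\overline\Sigma$ such that $\Phi|_U$ is a bi-Lipschitz map onto a $C^\infty$ embedded surface with $C^\infty$ boundary $\Phi(U\cap\partial\Sigma)$.
\end{theorem}

There is a related theorem on systems of second order.

\begin{theorem}[Schikorra \cite{Schikorra}]
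Let $u$ be a $W^{1,2}$ solution of $\Delta u=\Omega\cdot\nabla u$ on a smooth planar domain, with $\Omega\in L^2$ antisymmetric. Suppose that on the boundary $u$ takes values in a closed submanifold $\mathcal N$ and $\partial_\nu u\perp T_u\mathcal N$. Then $u$ is H\"older continuous up to the boundary.
\end{theorem}

Schikorra splits $u$ into the harmonic extension of its trace and a part with zero trace. The action of $\Omega$ on the second part is controlled by a div-curl estimate. Its action on the first part is a nonlocal potential on the boundary, which he treats together with the Neumann condition by a choice of gauge.

To treat the free edge, we pass to Noether potentials. Near a point of the edge the parameter domain is an epigraph $G=\{x_2>h(x_1)\}$, with $h$ Lipschitz and $h(0)=0$. Put $S(x)=(x_1,x_2+h(x_1))$. Let $D_r(a)$ be the image under $S$ of the upper half-disc with centre $(a,0)$ and radius $r$, and let $\Delta_r(a)$ be the image of its diameter. We omit $a$ if $a=0$, and write $D=D_1$, $\Delta=\Delta_1$. We identify $\R^3$ with the imaginary quaternions in $\HH$. We shall see that a weak equilibrium solves
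\begin{equation}\label{eq:master}
 \begin{cases}
  dw+f=(H+L)\,d\Phi-\gamma\,dn&\text{in }D,\\
  w=0&\text{on }\Delta,
 \end{cases}
\end{equation}
with $w:D\to\HH$, $L:D\to\R^3$ and a one-form $f$ of lower order. The analytic core of the paper is the next result.

\begin{theorem}\label{th:master}
Let $\gamma>-2$, $\gamma\ne0$, and let $\Phi$ be a weak immersion of $D$. Suppose that \eqref{eq:master} holds, where $w\in W^{1,q}$ and $L\in L^q$ for all $q<2$, and $f\in L^8$. Then there are $p>2$, $\delta\in(0,\frac12)$, $r_0>0$ and $C$ such that, for $|a|\le\frac12$ and $r\le r_0$, we have $L,\nabla n\in L^p(D_r(a))$ and
\begin{equation}\label{eq:decay}
 \int_{D_r(a)}|L|^2+|\nabla n|^2\le C\,r^{1+\delta}.
\end{equation}
\end{theorem}

If $f=0$, then $R=w+\gamma n$ solves a system $\Delta_gR=\Omega\cdot\nabla R$, where $\Omega$ is right multiplication by derivatives of $n$ and is therefore antisymmetric. As in \cite{Schikorra}, this produces a nonlocal potential on the boundary. Here no gauge is needed to remove it. Since $R$ and $n$ have proportional traces, the same potential occurs in three energy identities, and it can be eliminated between them. This gives the initial regularity.

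The exponent in \eqref{eq:decay} matters. At scale $r$ the line energy is of size $r$, so it dominates the bending energy only if the latter decays faster than $r$. The same threshold is familiar from the Mumford--Shah problem \cite{Bonnet}. We pass it because the Dirichlet problem in a planar Lipschitz domain has gradient estimates slightly beyond $L^4$.

We record some consequences. The first needs no line tension.

\begin{corollary}\label{co:normal}
Let $\gamma>-2$, $\gamma\ne0$, and let $c_0,\lambda,\sigma$ be arbitrary. The unit normal of a weak equilibrium is H\"older continuous in a neighbourhood of $\partial\Sigma$ in $\overline\Sigma$.
\end{corollary}

\begin{corollary}\label{co:classical}
Under the assumptions of Theorem~\ref{th:main} the conditions \eqref{eq:edge} hold at every point of the edge. If $\Phi$ is the graph of a function over a Lipschitz domain in $\R^2$, then this domain is smooth.
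\end{corollary}

\begin{corollary}\label{co:area}
The conclusion of Theorem~\ref{th:main} holds, for the same parameters, if $\Phi$ is a local minimizer of $\En$ among weak immersions of equal area.
\end{corollary}

\begin{remark}
Line tension is necessary in Theorem~\ref{th:main}: if $c_0=\lambda=\sigma=0$, every planar Lipschitz domain is a weak equilibrium. The condition $\gamma\neq0$ is necessary in Corollary~\ref{co:normal}. Indeed, $\phi(z)=\sin\log\log\frac{10}{1-z}$ is bounded and holomorphic on the unit disc, and $\phi'\in L^2$. Hence
\[
 \Phi=\operatorname{Re}\int\big(1-\phi^2,\ i(1+\phi^2),\ 2\phi\big)\,dz
\]
is a minimal weak immersion, and it minimizes $\En$ when all four constants vanish. Its normal has no limit at $z=1$.

We do not treat $\gamma\le-2$, the case $\gamma=0$ with line tension, or edges with slits or cusps. Nor do we address the existence of minimizers.
\end{remark}

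\subsection*{Outline of the paper}
In Section~\ref{s:system} we state the conservation laws at the edge, Theorem~\ref{th:laws}, and deduce Theorem~\ref{th:main} and the corollaries from them and Theorem~\ref{th:master}. Theorem~\ref{th:laws} is proved in Section~\ref{s:laws}. In Section~\ref{s:master} we reduce Theorem~\ref{th:master} to two linear estimates. The first rests on the nonlocal boundary potential and is proved in Section~\ref{s:potential}. The second concerns Lipschitz domains and is proved in Section~\ref{s:lipschitz}. The appendix contains a lemma on local invertibility.

\section{The first order system at the edge: Proof of Theorem~\ref{th:main}}\label{s:system}

\subsection{Notation and algebra}
We work in a positively oriented chart at a point of the edge. A dilation of the parameter does not change $\Lip h$, so we may assume that the chart contains $D_{r}$ for a radius $r$ which is as large as we wish in terms of $\Lip h$.

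The matrix $F=D\Phi$ takes values in the compact set $\cK$ of $3\times 2$ matrices with $\Lambda^{-1}|v|\le|Fv|\le\Lambda|v|$, for some $\Lambda\ge1$. Its trace is a limit along almost every vertical line, so it also takes values in $\cK$. By approximation, the curve $x_1\mapsto\Phi(x_1,h(x_1))$ has derivative $\partial_1\Phi+h'\partial_2\Phi$. Thus its unit tangent $\tau$ and its length element $d\ell$ are defined, and $\tau\perp n$ almost everywhere. One-forms are integrated over the edge in the direction of increasing $x_1$.

The shape operator $A$ is given by $dn=-d\Phi\circ A$, and $\rot$ is the positive rotation by a right angle for $g$. We put
\[
 M=(H-c_0)\,\mathrm{id}+\gamma(H\,\mathrm{id}-A),\qquad T=e\,\mathrm{id}-MA,\qquad E=2\lambda-c_0(H-c_0).
\]
The endomorphisms $A$, $M$, $T$ commute and are self-adjoint. For $\HH$-valued one-forms we write $\la a\wedge b\ra=(\la a_1,b_2\ra-\la a_2,b_1\ra)\,dx_1\wedge dx_2$. Their inner product with respect to $g$ satisfies $\la a,b\ra\,d\mu=\la(a\circ\rot)\wedge b\ra$.

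The following quaternionic formalism is that of \cite{BFLPP}. It is pointwise and makes sense for any matrix $F$ of rank two, viewed as an $\R^3$-valued covector with its own $g$, $\rot$, $n$ and $d\mu$. On $\HH$-valued covectors define
\[
 \cJ a=(a\circ\rot)\,n,\qquad P^\pm=\tfrac12(1\pm\cJ).
\]
The map $\cJ$ is an isometric involution, so $P^\pm$ are complementary orthogonal projections. Right multiplication by $n$ is antisymmetric on $\HH$. Evaluating in an orthonormal basis we find
\begin{equation}\label{eq:Jwedge}
 \la\cJ a,b\ra\,d\mu=-\la an\wedge b\ra=\la a\wedge bn\ra .
\end{equation}
Since $F\circ\rot=n\times F=-Fn$, we have $\cJ(zF)=zF$ for all $z\in\HH$. Let $P^0$ be the orthogonal projection onto $\R F$. Then $P^0P^+=P^0$ and $P^0(zF)=(\operatorname{Re}z)F$. Finally we set
\[
 \cA_F(a,b)=P^-(a+\gamma b)+P^+b+\tfrac12P^0(a+\gamma b),\qquad
 \cM_F=P^-+\frac{\gamma}{2+\gamma}P^0 .
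\]
All these maps depend smoothly on $F$.

\begin{lemma}\label{la:algebra}
Let $\gamma>-2$.
\begin{enumerate}
\item[(i)] The first equation in \eqref{eq:master} implies, with $F=D\Phi$,
\begin{equation}\label{eq:pair}
 \cA_F(dw+f,dn)=0,\qquad -\gamma\,dn=\cM_F(dw+f).
\end{equation}
\item[(ii)] Let $F_0\in\cK$ have normal $n_0$. The bilinear form $(a,b)\mapsto-2\la\cM_{F_0}a\wedge bn_0\ra$ is symmetric and satisfies the Legendre--Hadamard condition, uniformly in $F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The trace-free part $A^\circ$ of $A$ anticommutes with $\rot$, so $\cJ(F\circ A^\circ)=-F\circ A^\circ$. Hence $P^+dn=-\frac H2F$. For $X=dw+f$ we have $X+\gamma\,dn=(H+L)F$, which gives the first identity. It also gives $P^-X=-\gamma P^-dn$ and $P^0X=(1+\frac\gamma2)HF$, and the second identity follows.

(ii) By \eqref{eq:Jwedge} the form equals
\[
 \Big(2\la P^-a,P^-b\ra-\frac{2\gamma}{2+\gamma}\la P^0a,P^0b\ra\Big)\,d\mu ,
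\]
where everything is computed for $F_0$. If $a$ has rank one, then $\la\cJ a,a\ra=0$ by \eqref{eq:Jwedge}. So $|P^0a|^2\le|P^+a|^2=|P^-a|^2=\frac12|a|^2$, and for $b=a$ the bracket is at least $\min\{1,\frac2{2+\gamma}\}|a|^2$.
\end{proof}

For a flat surface the system in (ii) is the Lam\'e system in the tangential components. This reflects the classical analogy between free plates and plane elasticity with prescribed displacements \cite{Southwell}.

\subsection{The conservation laws}
In the interior, part (i) of the next theorem is the pair of conservation laws for rotations and dilations from \cite{Riviere08,Bernard}. What we need is its form at the edge.

\begin{theorem}\label{th:laws}
Let $\Phi$ be a weak equilibrium. There is $L:D\to\R^3$, with $L\in L^q$ for all $q<2$, which has the following properties.
\begin{enumerate}
\item[(i)] For every Lipschitz map $\varphi:D\to\HH$ with compact support in $D\cup\Delta$ and real part $\varphi_0$,
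\begin{equation}\label{eq:law}
 \int_D\big\la\big((H-c_0+L)\,d\Phi-\gamma\,dn\big)\wedge d\varphi\big\ra+\int_D\varphi_0E\,d\mu+\sigma\int_\Delta\varphi_0\,d\ell=0 .
\end{equation}
\item[(ii)] Suppose that $L,\nabla n\in L^p(D_r)$ for some $p>2$ and $r\le1$. Then $L^\top=L-\la L,n\ra n$ belongs to $W^{1,p/2}(D_r)$, and
\begin{equation}\label{eq:Ltop}
 \begin{cases}
 dL^\top=d\Phi\circ T\rot-\la L,n\ra\,dn-\la L,dn\ra\,n&\text{in }D_r,\\
 L^\top=-\sigma\tau&\text{on }\Delta_r .
 \end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

The passage from \eqref{eq:law} to \eqref{eq:master} involves a choice, which we keep free for later use.

\begin{lemma}\label{la:potential}
Assume \eqref{eq:law}. Let $\beta\in W^{1,2}(D)$ be a real one-form with $d\beta=E\,d\mu$. Let $m=m(x_1)$ satisfy
\[
 m'(x_1)=\big(\beta_1+h'\beta_2+\sigma|\partial_1\Phi+h'\partial_2\Phi|\big)(x_1,h(x_1)).
\]
Then \eqref{eq:master} holds with $f=c_0\,d\Phi-\beta+dm$ and some $w$ which lies in $W^{1,q}(D)$ for all $q<2$.
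\end{lemma}

\begin{proof}
By Stokes' theorem,
\[
 \int_D\varphi_0\,d\beta+\sigma\int_\Delta\varphi_0\,d\ell=\int_D\beta\wedge d\varphi_0+\int_\Delta\varphi_0\,dm=\int_D(\beta-dm)\wedge d\varphi_0 .
\]
So \eqref{eq:law} says that the form $(H+L)\,d\Phi-\gamma\,dn-f$, extended by zero below the edge, is closed in the simply connected domain $S(B_1)$. Let $w$ be the primitive which vanishes below the edge.
\end{proof}

\subsection{The edge has a H\"older continuous tangent}\label{ss:tangent}
Let $\Phi$ be a weak equilibrium, $\gamma>-2$ and $\gamma\neq0$. In this subsection constants may depend on $\Phi$. We take for $\beta$ the rotated gradient of the Newtonian potential of $E\sqrt{\det g}\,\mathbf 1_D\in L^2$. Then $\beta$ and its trace lie in $L^8$, and hence $f\in L^8(D)$. By Lemma~\ref{la:potential}, Theorem~\ref{th:master} applies. In particular $n\in W^{1,p}(D_{r_0})$, which proves Corollary~\ref{co:normal}.

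By \eqref{eq:Ltop} we have $|\nabla L^\top|\le C(1+|L|^2+|\nabla n|^2)$. Let $|a|,r\le r_0/2$. The trace and Poincar\'e inequalities in $W^{1,1}(D_r(a))$, together with \eqref{eq:decay}, give
\[
 \inf_{c\in\R^3}\int_{a-r}^{a+r}|\sigma\tau-c|\,dx_1\le C\int_{D_r(a)}|\nabla L^\top|\le Cr^{1+\delta}.
\]
From now on let $\sigma\ne0$. By Campanato's criterion, $\tau$ is of class $C^{0,\delta}$ as a function of $x_1$ near $0$. Arclength is a bi-Lipschitz function of $x_1$, so near $\Phi(0)$ the edge is a regular curve of class $C^{1,\delta}$.

\subsection{Higher regularity}
We use the following form of Schauder's theorem, see \cite[Section 6.4]{Morrey} or \cite[Chapter 5]{GM}. Let $k\ge1$ and $0<\vartheta<1$. Suppose that $w\in W^{1,2}$ solves $\dv(\mathsf a\nabla w)=\dv Y$ and vanishes on a boundary portion of class $C^{k,\vartheta}$. If $\mathsf a$ satisfies the Legendre--Hadamard condition and $\mathsf a,Y\in C^{k-1,\vartheta}$, then $w$ is locally of class $C^{k,\vartheta}$, in the interior and up to that portion.

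\begin{proof}[Proof of Theorem~\ref{th:main}]
After a rigid motion $\Phi(0)=0$, $\tau(0)=(1,0,0)$ and $n(0)=n_0=(0,0,1)$. Since $n$ is continuous, the map $\Psi=(\Phi^1,\Phi^2)$ satisfies $\det D\Psi=n^3\sqrt{\det g}\ge c>0$ near $0$. By Section~\ref{ss:tangent} it maps a piece of the edge onto the graph of a function of class $C^{1,\delta}$. By Lemma~\ref{la:invert} it maps a neighbourhood of $0$ in $\overline G$ bi-Lipschitz onto one side of this graph. After a rotation about the vertical axis this is the upper side.

We take $\Psi$ as the new parameter and keep the notation $h$, $D_r$, $\Delta_r$. The identities \eqref{eq:law} and \eqref{eq:Ltop} are invariant under orientation preserving bi-Lipschitz changes of parameter, so they hold on some $D_\rho$. Now
\[
 \Phi(x)=(x,u(x)),\qquad \nabla u=-(n^1,n^2)/n^3,
\]
and $F=D\Phi$ is a smooth function of $n$. We choose $\rho$ so small that $\tau^1\neq0$ on $\Delta_\rho$ and that the form $-2\la\cM_Fa\wedge bn_0\ra$ satisfies the Legendre--Hadamard condition throughout $D_\rho$. This is possible by Lemma~\ref{la:algebra}(ii) and the continuity of $n$.

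Put $\vartheta=\min\{\delta,1-2/p\}$. We claim that for all $k\ge1$
\begin{equation}\label{eq:induction}
 h\in C^{k,\vartheta}([-r,r])\quad\text{and}\quad n\in C^{k-1,\vartheta}(\overline{D_r})\qquad\text{for every }r<\rho .
\end{equation}
This is known for $k=1$. Assume it for some $k$, and fix $r<\rho$. Then $\Phi\in C^{k,\vartheta}(\overline{D_r})$. The function $E\sqrt{\det g}$ lies in $L^p$ if $k=1$, and in $C^{k-2,\vartheta}$ if $k\ge2$. We extend it from $D_r$ to a compactly supported function of the same class on $\R^2$. Its Newtonian potential provides a form $\beta\in W^{1,2}\cap C^{k-1,\vartheta}$ with $d\beta=E\,d\mu$ in $D_r$.

Lemma~\ref{la:potential}, applied on $D_r$, gives $f\in C^{k-1,\vartheta}$ and a solution $w$ of \eqref{eq:master}. Since $L,\nabla n\in L^p$, we have $w\in W^{1,2}$. By \eqref{eq:pair} the form $\cM_F(dw+f)$ is exact, so
\[
 \int_{D_r}\la\cM_F(dw+f)\wedge d\varphi\,n_0\ra=0\qquad\text{for all }\varphi\in W^{1,2}_0(D_r,\HH).
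\]
By Schauder's theorem $w\in C^{k,\vartheta}$ locally in $D_r\cup\Delta_r$. Then \eqref{eq:pair} gives $n\in C^{k,\vartheta}$, and \eqref{eq:master} gives $L\in C^{k-1,\vartheta}$. The first line of \eqref{eq:Ltop} shows that $L^\top\in C^{k,\vartheta}$. By the second line $\tau$, and hence $h'=\tau^2/\tau^1$, is of class $C^{k,\vartheta}$ in $x_1$. As $r<\rho$ was arbitrary, this proves \eqref{eq:induction} for $k+1$. Thus $h$ and $u$ are smooth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:classical}]
We use the last proof with $k$ large. Along the edge $\partial_sw=0$, so
\[
 (H-c_0+L)\tau-\gamma\,\partial_sn=\sigma .
\]
Insert $L=-\sigma\tau+\la L,n\ra n$ and $\partial_sn=-\kappa_n\tau-\tau_g\eta$. We obtain the first condition in \eqref{eq:edge} and $\la L,n\ra=-\gamma\tau_g$. Next, the two-form $d(H+L)\wedge d\Phi=df$ is real. Its $\tau$-component gives $\partial_\eta H=-\la\partial_sL,n\ra$, which is the second condition. Finally, the $\eta$-component of \eqref{eq:Ltop} in the direction of the edge reads
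\[
 -\sigma\kappa_g=\la T\eta,\eta\ra-\gamma\tau_g^2 .
\]
The first condition gives $M\eta=-\gamma\tau_g\tau$, so the right-hand side equals $e$.

A smooth surface which is a Lipschitz graph has no vertical tangent plane. This proves the statement on graphs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:area}]
Choose $c(t)>0$ so that $c(t)(\Phi+t\psi)$ has constant area. Differentiating the energy of this family shows that the first variation of $\En$ is a constant multiple of the first variation of area. So $\Phi$ is a weak equilibrium for another value of $\lambda$.
\end{proof}

\section{Conservation laws at a free edge: Proof of Theorem~\ref{th:laws}}\label{s:laws}
Let $\xi\in W^{1,2}\cap L^\infty(G)$ be an $\R^3$-valued one-form supported in the chart. It need not be closed, and it need not vanish on the edge. With the Christoffel symbols $\Gamma_{ij}^k\in L^2$ of $g$ we define
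\begin{equation}\label{eq:variation}
\begin{split}
 \En'(\xi)={}&\int_G\Big(M^{ij}\la\partial_i\xi_j-\Gamma^k_{ij}\xi_k,n\ra+\big(e\,g^{ij}-2(MA)^{ij}\big)\la\xi_i,\partial_j\Phi\ra\Big)\,d\mu\\
 &+\sigma\int_{\partial G}\la\tau,\xi\ra .
\end{split}
\end{equation}
Then $|\En'(\xi)|\le C(\|\xi\|_\infty+\|\nabla\xi\|_2)$. Along the family $\Phi+t\psi$ we have, at $t=0$,
\begin{gather*}
 \dot g_{ij}=\la\partial_i\psi,\partial_j\Phi\ra+\la\partial_j\psi,\partial_i\Phi\ra,\qquad
 \dot A_{ij}=\la\partial_{ij}\psi-\Gamma^k_{ij}\partial_k\psi,n\ra,\\
 \dot e=M^{ij}\dot A_{ij}-(MA)^{ij}\dot g_{ij}.
\end{gather*}
Hence $\En'(d\psi)$ is the first variation of $\En$, and it vanishes for smooth $\psi$ supported in the chart. It also vanishes for such $\psi\in W^{2,2}\cap W^{1,\infty}$. Indeed, translation and mollification give smooth approximations which converge in $W^{2,2}$ and have bounded gradients, and we pass to the limit by dominated convergence.

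The function $L$ is the Lagrange multiplier for the constraint $d\xi=0$.

\begin{lemma}\label{la:multiplier}
There is $L:D\to\R^3$, with $L\in L^q$ for all $q<2$, such that
\begin{equation}\label{eq:multiplier}
 \En'(\xi)+\int_D\la L,d\xi\ra=0
\end{equation}
whenever $\xi\in W^{1,2}\cap L^\infty$ has compact support in $D\cup\Delta$ and $d\xi\in L^s$ for some $s>2$.
\end{lemma}

\begin{proof}
Fix a disc $B\supset\overline D$ centred at $0$, and let $2<s<\infty$. Extend a two-form $b\in L^s(D,\R^3)$ by zero to $B\cap G$, and by a constant to $B\setminus G$, so that its integral over $B$ vanishes. Bogovskii's operator \cite[Section III.3]{Galdi} gives a one-form $\zeta_b\in W^{1,s}_0(B)$ with $d\zeta_b=b$ and $\|\nabla\zeta_b\|_s\le C_s\|b\|_s$. The map $b\mapsto\zeta_b$ is linear and does not depend on $s$. Since $W^{1,s}\subset L^\infty$, the functional $b\mapsto-\En'(\zeta_b)$ is bounded on $L^s(D)$ for each such $s$. Let $L$ represent it.

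Given $\xi$, put $b=d\xi$ and extend $\zeta_b$ by zero. Then $\xi-\zeta_b$ is closed in $G$, so it equals $d\psi$ with $d\psi\in W^{1,2}\cap L^\infty$. If $D_r\supset B\cap G$, then $\psi$ is constant on the connected set $G\setminus\overline{D_r}$, and we take this constant to be zero. Thus $\En'(\xi-\zeta_b)=0$, which is \eqref{eq:multiplier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:laws}]
(i) Write $\varphi=\varphi_0+\vec\varphi$ with $\vec\varphi$ imaginary. The forms $\varphi_0\,d\Phi$ and $\vec\varphi\times d\Phi$ have bounded exterior derivatives, so they are admissible in \eqref{eq:multiplier}.

For the first we have
\[
 \En'(\varphi_0\,d\Phi)=\int_D\varphi_0\big(2e-\operatorname{tr}MA\big)\,d\mu+\sigma\int_\Delta\varphi_0\,d\ell,
\]
and $2e-\operatorname{tr}MA=E$ because $\operatorname{tr}MA=(H-c_0)H+2\gamma K$.

For $\xi=\vec\varphi\times d\Phi$ the expression $\la\xi_i,\partial_j\Phi\ra$ is antisymmetric in $i,j$, and the boundary term vanishes. What remains of the integrand in \eqref{eq:variation} is $M^{ij}\la\partial_i\vec\varphi,\partial_j\Phi\times n\ra$. In a positive orthonormal basis we have $\partial_1\Phi\times n=-\partial_2\Phi$ and $\partial_2\Phi\times n=\partial_1\Phi$, and $H\,\mathrm{id}-A$ is the cofactor matrix of $A$. Therefore
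\[
 \En'(\vec\varphi\times d\Phi)=\int_D\big\la\big((H-c_0)\,d\Phi-\gamma\,dn\big)\wedge d\vec\varphi\big\ra .
\]
Finally, since $L\,d\Phi=-\la L,d\Phi\ra+L\times d\Phi$,
\[
 \big\la L,d(\varphi_0\,d\Phi+\vec\varphi\times d\Phi)\big\ra=\la L\,d\Phi\wedge d\varphi\ra .
\]
Adding these three contributions gives \eqref{eq:law}.

(ii) Let $\zeta$ be a smooth $\R^3$-valued one-form with compact support in $D_r\cup\Delta_r$. Then $\xi=\zeta-\la\zeta,n\ra n$ lies in $W^{1,p}$ and is admissible. As $\xi$ is tangential, $\la\partial_i\xi_j-\Gamma_{ij}^k\xi_k,n\ra=A_i^k\la\zeta_j,\partial_k\Phi\ra$. Hence
\[
 \En'(\xi)=\int_{D_r}\la(d\Phi\circ T\rot)\wedge\zeta\ra+\sigma\int_{\Delta_r}\la\tau,\zeta\ra .
\]
By the product rule,
\[
 \la L,d\xi\ra=\la L^\top,d\zeta\ra-\big\la\big(\la L,n\ra\,dn+\la L,dn\ra\,n\big)\wedge\zeta\big\ra .
\]
Let $Z\in L^{p/2}$ be the right-hand side of the first line of \eqref{eq:Ltop}. Then \eqref{eq:multiplier} becomes
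\[
 \int_{D_r}\la L^\top,d\zeta\ra+\la Z\wedge\zeta\ra+\sigma\int_{\Delta_r}\la\tau,\zeta\ra=0 .
\]
Forms with compact support in $D_r$ give $dL^\top=Z$. By Stokes' theorem we are then left with $\int_{\Delta_r}\la L^\top+\sigma\tau,\zeta\ra=0$ for all $\zeta$, which is the boundary condition.
\end{proof}

\section{Regularity theory for the first order system: Proof of Theorem~\ref{th:master}}\label{s:master}
Theorem~\ref{th:master} follows from two linear results. The first crosses the critical exponent $2$. It requires no regularity of the coefficients other than that of the normal.

\begin{proposition}\label{pr:integrability}
Let $\gamma>-2$ and $\gamma\neq0$. There are $\eps_0>0$, exponents $1<q<2<p\le4$ and $C$, depending only on $\gamma$ and $\Lambda$, with the following property. Let $F:B_r^+\to\cK$ be measurable, and let its normal satisfy $\|\nabla n\|_{2,B_r^+}\le\eps_0$. Suppose that $w,\nu\in W^{1,q}(B_r^+,\HH)$, that $w=0$ on the diameter, and that
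\[
 \cA_F(dw,d\nu)=Y\in L^p(B_r^+).
\]
Then $W=(w,\nu)$ satisfies
\begin{equation}\label{eq:reverse}
 \|\nabla W\|_{p,B^+_{r/2}}\le C\big(r^{\frac2p-\frac2q}\|\nabla W\|_{q,B_r^+}+\|Y\|_{p,B_r^+}\big).
\end{equation}
\end{proposition}

The second provides a decay exponent larger than one.

\begin{proposition}\label{pr:lipschitz}
Let $Q(u,\varphi)=\int\mathsf a\nabla u\cdot\nabla\varphi$, where $\mathsf a$ is constant and symmetric and satisfies the Legendre--Hadamard condition. There are $\delta\in(0,\frac12)$ and $C$, depending only on $\Lip h$ and the bounds for $\mathsf a$, with the following property. If $v\in W^{1,2}(D_r(a))$ vanishes on $\Delta_r(a)$ and $Q(v,\varphi)=0$ for all $\varphi\in W_0^{1,2}(D_r(a))$, then
\[
 \int_{D_{\theta r}(a)}|\nabla v|^2\le C\,\theta^{1+2\delta}\int_{D_r(a)}|\nabla v|^2\qquad\text{for }0<\theta\le1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:master}]
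Put $F=D\Phi$. Let $\eps>0$ be a small number, to be fixed below. Choose $r_1\le\frac14$ with $\|\nabla F\|_{2,D_{r_1}(a)}\le\eps$ for all $|a|\le\frac12$. We fix such an $a$ and drop it from the notation.

By \eqref{eq:pair} we have $\cA_F(dw,dn)=-\cA_F(f,0)$. This is an identity between one-forms, so it persists after pulling back by the bi-Lipschitz map $S$. If $\eps$ is small, Proposition~\ref{pr:integrability} applies to the pulled back system with $\nu=n$. It shows that $\nabla w,\nabla n\in L^p(D_{r_0})$ for $r_0=r_1/2$. From \eqref{eq:pair} and \eqref{eq:master} we also have the pointwise bound
\begin{equation}\label{eq:pointwise}
 |\nabla n|+|L|\le C(|\nabla w|+|f|).
\end{equation}
In particular $L\in L^p(D_{r_0})$.

For $r\le r_0$ put
\[
 \Dec(r)=\int_{D_r}|\nabla w|^2+|\nabla n|^2 .
\]
Let $F_0\in\cK$ be a point nearest to the mean of $F$ over $D_r$, and let $n_0$ be its normal. Define $t$ by $\frac1t+\frac1p=\frac12$. The Sobolev--Poincar\'e inequality gives $\|F-F_0\|_{t,D_r}\le C\eps r^{2/t}$. We combine this with \eqref{eq:reverse} and H\"older's inequality, and find
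\begin{equation}\label{eq:error}
 \int_{D_{r/2}}|F-F_0|^2|\nabla w|^2+|f|^2\le C\eps^2\Dec(r)+C\|f\|_8^2\,r^{3/2}.
\end{equation}

By Lemma~\ref{la:algebra}(ii), the form
\[
 Q(u,\varphi)=-2\int\la\cM_{F_0}du\wedge d\varphi\,n_0\ra
\]
satisfies the assumptions of Proposition~\ref{pr:lipschitz} with uniform bounds. By Plancherel's theorem it is coercive on $W^{1,2}_0$. Since $\cM_F(dw+f)$ is exact, we have for $\varphi\in W_0^{1,2}(D_{r/2})$
\[
 |Q(w,\varphi)|\le C\int_{D_{r/2}}\big(|F-F_0||\nabla w|+|f|\big)|\nabla\varphi| .
\]
Let $v\in w+W_0^{1,2}(D_{r/2})$ solve $Q(v,\cdot)=0$. Taking $\varphi=w-v$, we see that $\int_{D_{r/2}}|\nabla(w-v)|^2$ is bounded by a multiple of the right-hand side of \eqref{eq:error}. We apply Proposition~\ref{pr:lipschitz} to $v$ and use \eqref{eq:pointwise}. For $\theta\le\frac12$ this yields
\[
 \Dec(\theta r)\le C_1\big(\theta^{1+2\delta}+\eps^2\big)\Dec(r)+C_1\|f\|_8^2\,r^{3/2},
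\]
where $C_1$ and $\delta$ depend only on $\gamma$, $\Lambda$ and $\Lip h$.

Fix $\theta$ with $C_1\theta^\delta\le\frac14$, and then $\eps$ with $\eps^2\le\theta^{1+2\delta}$. Since $\delta<\frac12$, we obtain
\[
 \Dec(\theta r)\le\tfrac12\theta^{1+\delta}\Dec(r)+Cr^{1+\delta}.
\]
Iteration gives $\Dec(r)\le Cr^{1+\delta}$. The constant is uniform in $a$, because \eqref{eq:reverse} bounds $\Dec(r_0)$ uniformly. By \eqref{eq:pointwise} this proves \eqref{eq:decay}.
\end{proof}

\section{The nonlocal boundary potential: Proof of Proposition~\ref{pr:integrability}}\label{s:potential}
We first work on the whole half-plane. Let $F:\R^2_+\to\cK$ be measurable, with $\|\nabla n\|_2\le\eps$. Norms $\|\cdot\|$ and inner products $(\cdot,\cdot)$ of one-forms are those of $L^2(g)$. The norms are comparable to the Euclidean ones. For $\HH$-valued maps $a,b$ with gradients in $L^2$ we put
\[
 J(a,b)=(P^+da,P^+db)-(P^-da,P^-db)=-\int_{\R^2_+}\la da\,n\wedge db\ra ,
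\]
where the second equality is \eqref{eq:Jwedge}.

\subsection{Boundary action and interior action}
Let $a^h$ be the Poisson extension of the trace of $a$. As in \cite{Schikorra}, we let the interior potential act on harmonic extensions and define
\[
 \omega(a,b)=J(a^h,b^h).
\]
This is a nonlocal bilinear form on traces, and it is not small. The remaining part of $J$ is small.

\begin{lemma}\label{la:interior}
For $a,b\in C_c^\infty(\overline{\R^2_+},\HH)$ we have $|J(a,b)-\omega(a,b)|\le C\eps\|da\|\,\|db\|$.
\end{lemma}

\begin{proof}
We have $\|\nabla a^h\|_2\le\|\nabla a\|_2$, and likewise for $b$. Moreover,
\[
 J(a,b)-\omega(a,b)=J(a-a^h,b)+J(a^h,b-b^h).
\]
Each term is a sum of integrals $\int_{\R^2_+}n^i\,du\wedge dv$, where $u,v$ are real functions and $v$ has zero trace. As in \cite[Appendix A]{Schikorra}, we extend $v$ by zero, and $u$ and $n^i$ evenly. The theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS} states that
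\[
 \Big|\int_{\R^2}n^i\,du\wedge dv\Big|\le C[n^i]_{BMO}\|\nabla u\|_2\|\nabla v\|_2 .
\]
Finally $[n^i]_{BMO}\le C\eps$ by Poincar\'e's inequality.
\end{proof}

\subsection{Elimination of the potential}

\begin{lemma}\label{la:coercive}
Let $\gamma>-2$, $\gamma\ne0$, and let $\eps$ be small in terms of $\gamma$ and $\Lambda$. For all $w\in C_c^\infty(\R^2_+,\HH)$ and $\nu\in C_c^\infty(\overline{\R^2_+},\HH)$,
\[
 \|dw\|+\|d\nu\|\le C\,\|\cA_F(dw,d\nu)\| .
\]
\end{lemma}

\begin{proof}
Put $R=w+\gamma\nu$, $N=\|dR\|+\|d\nu\|$ and $y=\|\cA_F(dw,d\nu)\|$. Then $y\le CN$. The ranges of $P^+$ and $P^-$ are orthogonal, so
\begin{equation}\label{eq:two}
 \|P^-dR\|\le y,\qquad\|P^+d\nu+\tfrac12P^0dR\|\le y .
\end{equation}
We write $\simeq$ for equality up to an error of at most $C(yN+\eps N^2)$. The trace of $R$ is $\gamma$ times the trace of $\nu$. Hence Lemma~\ref{la:interior} and \eqref{eq:two} give three expressions for $\omega(\nu,\nu)$:
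\begin{align*}
 \gamma^2\omega(\nu,\nu)&\simeq J(R,R)\simeq\|dR\|^2,\\
 \gamma\,\omega(\nu,\nu)&\simeq J(R,\nu)\simeq-\tfrac12\|P^0dR\|^2,\\
 \omega(\nu,\nu)&\simeq J(\nu,\nu)=2\|P^+d\nu\|^2-\|d\nu\|^2\simeq\tfrac12\|P^0dR\|^2-\|d\nu\|^2 .
\end{align*}
The first two lines give
\[
 \|dR\|^2+\tfrac\gamma2\|P^0dR\|^2\simeq0 .
\]
Since $\gamma>-2$, it follows that $\|dR\|^2\simeq0$. Since $\gamma\ne0$, the first line now gives $\omega(\nu,\nu)\simeq0$, and then the third gives $\|d\nu\|^2\simeq0$. Thus $N^2\le C(yN+\eps N^2)$, and the claim follows for small $\eps$.
\end{proof}

\subsection{Exponents near two}
We conclude with the perturbation argument of Meyers \cite{Meyers}.

\begin{proof}[Proof of Proposition~\ref{pr:integrability}]
By scaling we may assume $r=1$. We extend $n$ to $\R^2_+$ by $n(x)=n(x/|x|^2)$, which doubles its Dirichlet energy. Outside $B_1^+$ we take for $F$ a measurable positive orthonormal basis of $n^\perp$. If $\eps_0$ is small, Lemma~\ref{la:coercive} applies. We regard $\cA=\cA_F$ as a bounded matrix function acting on pairs of gradients, and use Euclidean norms from now on.

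Let $\mathcal V\subset L^2(\R^2_+)$ be the closure of the set of pairs $(\nabla w,\nabla\nu)$ from Lemma~\ref{la:coercive}. Then $\|\cA X\|_2\ge c\|X\|_2$ on $\mathcal V$. The orthogonal projection $\Pi$ onto $\mathcal V$ is computed as follows. Extend the first field with the parity of the gradient of an odd function, and the second with the parity of the gradient of an even function. Then apply $\nabla\Delta^{-1}\dv$ and restrict to $\R^2_+$. Hence $\Pi$ is bounded on $L^s$ for $1<s<\infty$. It fixes the gradient of every compactly supported pair in $W^{1,s}$ whose first component has zero trace.

For $t=\|\cA\|_\infty^{-2}$ the operator
\[
 \mathcal T=\Pi(1-t\cA^T\cA)\Pi
\]
has norm at most $1-tc^2$ on $L^2$. It is bounded on $L^{4/3}$ and $L^4$. By the Riesz--Thorin theorem there are $\frac43\le q<2<p\le4$ such that its norms on $L^q$ and $L^p$ are at most $1-tc^2/2$.

Now let $W$ be as in the proposition. Subtracting a constant, we may assume that $\nu$ has mean zero. Since $w$ vanishes on the diameter, the Sobolev--Poincar\'e inequality gives $\|W\|_p\le C\|\nabla W\|_q$ on $B_1^+$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put $X=\nabla(\chi W)\in L^q$. Then $\Pi X=X$, and $\cA X$ has compact support and satisfies
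\[
 \|\cA X\|_p\le C\big(\|Y\|_{p,B_1^+}+\|\nabla W\|_{q,B_1^+}\big).
\]
From $X-\mathcal TX=t\,\Pi\cA^T\cA X$ we obtain, in $L^q$,
\[
 X=t\sum_{k=0}^\infty\mathcal T^k\,\Pi\cA^T(\cA X).
\]
The series also converges in $L^p$, and \eqref{eq:reverse} follows.
\end{proof}

\section{Decay in Lipschitz domains: Proof of Proposition~\ref{pr:lipschitz}}\label{s:lipschitz}
Estimates of this kind are known in the linear theory, and we include a short proof of the version we need. It combines the translation method of Savar\'e \cite{Savare} with the self-improvement of reverse H\"older inequalities, as used by Shen \cite{Shen}. We extend $v$ by zero below the edge.

\begin{lemma}\label{la:four}
Let $0\in\partial G$. Suppose that $v\in W^{1,2}(B_2)$ vanishes outside $G$ and that $Q(v,\varphi)=0$ for all $\varphi\in W^{1,2}_0(B_2\cap G)$. Then $\|\nabla v\|_{4,B_1}\le C\|\nabla v\|_{2,B_2}$.
\end{lemma}

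\begin{proof}
Let $\|\nabla v\|_{2,B_2}=1$. Since $v$ vanishes on a fixed portion of $B_2$, we have $\|v\|_{2,B_2}\le C$. Put $u=\chi v$, where $\chi\in C_c^\infty(B_2)$ equals one on $B_1$. Then
\[
 Q(u,\varphi)=\int b\cdot\varphi\qquad\text{for all }\varphi\in W_0^{1,2}(G),
\]
where $b$ is supported in $B_2$ and $\|b\|_2\le C$.

For $t>0$ the translate $u_t(x)=u(x_1,x_2-t)$ lies in $W_0^{1,2}(G)$. Since $Q$ is symmetric and invariant under translations,
\[
 c\,\|\nabla(u-u_t)\|_2^2\le Q(u-u_t,u-u_t)=2Q(u,u-u_t)=2\int b\cdot(u-u_t)\le Ct .
\]
On the strip $G^t=\{0<x_2-h(x_1)<t\}$ we have $u_t=0$. Therefore
\begin{equation}\label{eq:strip}
 \int_{G^t}|\nabla u|^2\le Ct .
\end{equation}

Now let $\varphi\in C_c^\infty(\R^2)$ be arbitrary, and put $\chi_t=(1-(x_2-h(x_1))/t)_+$ on $G$. Then $(1-\chi_t)\varphi\in W_0^{1,2}(G)$. By \eqref{eq:strip},
\[
 |Q(u,\varphi)|\le\int|b||\varphi|+C\sqrt t\,\big(t^{-1}\|\varphi\|_{2,G^t}+\|\nabla\varphi\|_{2,G^t}\big).
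\]
As $t\to0$, the last term tends to $C\|\varphi(\cdot,h(\cdot))\|_{2,\R}$. By Sobolev's inequality $\|\varphi\|_4\le C\|\nabla\varphi\|_{4/3}$, and hence
\[
 \|\varphi(\cdot,h(\cdot))\|_{2,\R}^2\le2\int_G|\varphi||\partial_2\varphi|\le C\|\nabla\varphi\|_{4/3}^2 .
\]
Thus $|Q(u,\varphi)|\le C\|\nabla\varphi\|_{4/3}$ for all $\varphi\in C_c^\infty(\R^2)$. This means that $\dv(\mathsf a\nabla u)=\dv Y$ in the whole plane, with $\|Y\|_4\le C$. As $u$ has compact support, the Calder\'on--Zygmund inequality gives $\|\nabla u\|_4\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lipschitz}]
We may assume $a=0$ and $r=1$. For every disc $B$ with $8B\subset S(B_1)$ we claim
\[
 \Big(\frac1{|B|}\int_B|\nabla v|^4\Big)^{1/4}\le C\Big(\frac1{|8B|}\int_{8B}|\nabla v|^2\Big)^{1/2}.
\]
If $2B$ does not meet $\partial G$, this is trivial or the interior estimate. Otherwise let $\rho$ be the radius of $B$ and take $z\in2B\cap\partial G$. Then $B\subset B_{3\rho}(z)$ and $B_{6\rho}(z)\subset8B$, so the claim follows from Lemma~\ref{la:four} by scaling.

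By Gehring's lemma in its local form \cite[Chapter V, Proposition 1.1]{Giaquinta}, such a family of inequalities improves in the exponent. There are $s>4$ and $\theta_0>0$ with
\[
 \|\nabla v\|_{s,D_{\theta_0}}\le C\|\nabla v\|_{2,D_1}.
\]
For $\theta\le\theta_0$, H\"older's inequality now gives the assertion with $1+2\delta=2-4/s$. For $\theta>\theta_0$ it is trivial.
\end{proof}

\appendix
\section{Local invertibility at a Lipschitz edge}

\begin{lemma}\label{la:invert}
Let $\Psi\in W^{2,2}\cap W^{1,\infty}(D_r,\R^2)$ satisfy $\Psi(0)=0$ and $\det D\Psi\ge c>0$. Then $\Psi$ is bi-Lipschitz on $\overline{D_\rho}$ for small $\rho$. If $\Psi(\Delta_\rho)$ is the graph of a Lipschitz function, then near $0$ the set $\Psi(D_\rho)$ coincides with one of the two sides of this graph.
\end{lemma}

\begin{proof}
We cut $\Psi$ off away from $0$ and extend it to a map in $W^{2,2}(\R^2)$. For $x\neq y$ in $\overline{D_\rho}$ let $B=B_{2|x-y|}(x)$, and let $X$ be the mean of $D\Psi$ over $B$. By the inequalities of Morrey and Sobolev--Poincar\'e,
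\[
 |\Psi(x)-\Psi(y)-X(x-y)|\le C|x-y|^{1/2}\|D\Psi-X\|_{4,B}\le C|x-y|\,\|D^2\Psi\|_{2,B}.
\]
A fixed portion of $B$ lies in $G$. So $X$ is within distance $C\|D^2\Psi\|_{2,B}$ of a fixed bounded set of matrices with determinant at least $c$. Since $\|D^2\Psi\|_{2,B}\to0$ uniformly as $\rho\to0$, the first assertion follows.

Choose an open neighbourhood $V$ of $0$ which does not meet $\Psi(\partial D_\rho\setminus\Delta_\rho)$ and which the graph divides into two connected halves. By invariance of domain $\Psi(D_\rho)$ is open, and it has no boundary point in either half. So each half lies in $\Psi(D_\rho)$ or is disjoint from it. At least one half lies in it, because $0$ is in its closure. If both did, $\Psi^{-1}$ would map $V$ continuously and injectively into $\overline G$ with $\Psi^{-1}(0)\in\partial G$. This contradicts invariance of domain.
\end{proof}

\end{document}
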